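# Square detection with equality tests: the exact leading term, with and without randomness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to an additive $O(n)$, the number of equality comparisons needed to test whether a string of length $n$ with at most $\sigma$ distinct letters is square-free. It is $n\ln\min\{n,\sigma^2\}$ for deterministic algorithms and $n\ln\sigma$ for zero-error randomized algorithms. With error probability $\varepsilon$, the optimal expected number is $(1-2\varepsilon)\,n\ln\sigma$. The deterministic and zero-error bounds are attained by algorithms that do not know $\sigma$ and that report all runs. This sharpens both sides of the $\Theta(n\log\sigma)$ comparison bound of Ellert, Gawrychowski and Gourdel, and answers their open question on randomized algorithms.

## 1. Introduction

A *square* is a nonempty string of the form $xx$. A string is *square-free* if none of its fragments is a square. A *run* is a fragment whose length is at least twice its smallest period and which cannot be extended in either direction with that period.

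We work over a *general unordered alphabet*: the input $T[1..n]$ is accessible only through comparisons "$T[i]=T[j]$?". Consider testing square-freeness of strings of length $n$ with at most $\sigma$ distinct letters.

- $D(n,\sigma)$ is the optimal worst-case number of comparisons of a deterministic algorithm.
- $R_\varepsilon(n,\sigma)$ is the optimal expected number of comparisons, on the worst input, of a randomized algorithm that errs with probability at most $\varepsilon$ on each input.

### Previous results

Main and Lorentz [ML84] proved $D(n,n)=\Theta(n\log n)$ and asked about smaller alphabets. Ellert, Gawrychowski and Gourdel [EGG23] proved that, for $8\le\sigma\le n$,
$$n\ln\sigma-3.6n\ \le\ D(n,\sigma)\ \le\ O(n\log\sigma).$$
Their algorithm does not need to know $\sigma$, reports all runs, and takes $O(n\log\sigma)$ time. They left open whether the lower bound extends to randomized algorithms.

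To my knowledge these are the best known bounds; recent work such as [USK+25] uses them as such. If the letters are ordered, $O(n)$ comparisons [Kos15] and even $O(n)$ time [EF21] suffice.

### New results

All constants hidden in $O(\cdot)$ are absolute.

**Theorem 1.** For all $2\le\sigma\le n$,
$$D(n,\sigma)=n\ln\min\{n,\sigma^2\}\pm O(n).$$

**Theorem 2.** For all $2\le\sigma\le n$ and $0\le\varepsilon<1/2$,
$$R_\varepsilon(n,\sigma)=(1-2\varepsilon)\bigl(n\ln\sigma\pm O(n)\bigr).$$

The lower bounds hold even if $\sigma$ is known. The upper bounds come from a stronger statement.

**Theorem 3.** Without knowledge of $\sigma$, all runs of $T$ can be computed

1. deterministically, with at most $n\ln\min\{n,\sigma^2\}+O(n)$ comparisons;
2. by a zero-error randomized algorithm, with at most $n\ln\sigma+O(n)$ comparisons in expectation.

Both algorithms take $O(n\log^3 n)$ time on a word RAM.

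For $\sigma\le\sqrt n$, Theorem 1 doubles the leading term of the previous lower bound and shows that the new constant is exact. Theorem 2 answers the question of [EGG23]. In particular, their $O(n\log\sigma)$-time algorithm is optimal up to a constant factor even among bounded-error algorithms. Randomness does help, however: $D/R_0\to2$ whenever $\sigma\to\infty$ with $\sigma\le\sqrt n$.

The improvement in the upper bounds concerns comparisons. Our running time does not match that of [EGG23].

### Ideas and credit

The two thresholds have a simple source. On a long string, a deterministic algorithm may need $\Theta(\sigma^2)$ comparisons to find two equal letters, whereas random comparisons find them after $O(\sigma)$ attempts. Roughly, each period $p$ below the relevant threshold costs $n/p$ comparisons, and all larger periods together cost $O(n)$.

The counting of candidate squares goes back to [ML84]. From [EGG23] we take conflict graphs, square-free separators, and tries on a difference cover; ordering the children of a trie node by size is suggested in a footnote there. Paying for positive answers by union–find appears in [GKRW16, EGG23].

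The main new ingredients are:

- an adversary that fixes letters only on dense subgraphs (Section 3);
- a planted-square argument that loses no constant factor (Section 4);
- a scan that costs essentially $n/p$ per period (Section 5.2);
- a randomized pattern matcher that receives few negative answers (Section 5.3).

## 2. Preliminaries

Intervals are sets of integers. We fix an infinite square-free word $v_1v_2\cdots$ over $\{0,1,2\}$, which exists by Thue's theorem [Thu06].

A *candidate* $(x,p)$ is an interval $[x,x+2p)\subseteq[1,n]$ with $p\geq1$. Its *period* is $p$, its *weight* is $1/p$, and its *pairs* are the disjoint sets $\{y,y+p\}$ for $x\le y<x+p$. It is a square exactly when each of its pairs holds two equal letters.

Two positions at distance $p$ form a pair of at most $p$ candidates, all of period $p$. This gives the following.

**Fact 4.** The candidates that have a given pair have total weight at most $1$.

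For $0\le L\le N/2$, the candidates of period at most $L$ inside an interval of length $N$ have total weight
$$W(N,L)=\sum_{p=1}^{L}\frac{N-2p+1}{p}\ \ge\ N\ln(L+1)-N. \tag{1}$$

In the lower bounds we may assume that the algorithm never repeats a comparison and never compares a position with itself. We may also assume that $\sigma$ exceeds any given constant, since otherwise the $O(n)$ term makes the claims trivial.

## 3. The deterministic lower bound

Let $k=\lfloor(\sigma-3)/18\rfloor\ge2$. Take disjoint alphabets $\Gamma_0,\Gamma_1,\Gamma_2$ of size $6k+1$ each. Their union $\Gamma$ has $18k+3\le\sigma$ letters. Every string with $T[i]\in\Gamma_{v_i}$ for all $i$ is square-free, because it maps letter by letter onto a prefix of $v$.

### 3.1 The adversary

The adversary maintains a graph $G=([1,n],E)$, a set $F$ of *fixed* positions, and a letter $\gamma(i)\in\Gamma_{v_i}$ for each $i\in F$. Initially $E$ and $F$ are empty.

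For a set $S$ disjoint from $F$, let $e_F(S)$ be the number of edges with both ends in $S\cup F$ and at least one end in $S$. The invariants are:

- **(I1)** $e_F(S)<2k|S|$ for every nonempty $S$ disjoint from $F$.
- **(I2)** At least $2k|F|$ edges have both ends in $F$.
- **(I3)** Fixed positions joined by an edge have different letters.
- **(I4)** Between two fixed positions with the same letter lie at least $k$ other fixed positions.

We use the usual *peeling* argument. Suppose $e_F(S')\le2k|S'|$ for all $S'\subseteq S$. Then every nonempty $S'\subseteq S$ has a vertex with at most $4k$ neighbours in $S'\cup F$. Remove such vertices one at a time and reverse the order. In the resulting order of $S$, each vertex has at most $4k$ neighbours among $F$ and its predecessors.

If the algorithm compares two fixed positions, the adversary answers according to $\gamma$. Otherwise it answers "no" and adds the compared pair to $E$. Now $e_F(S)\le2k|S|$ for all $S$ disjoint from $F$.

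If equality holds for some nonempty $S$, the adversary takes an inclusion-maximal such $S$ and fixes its positions in peeling order. Position $i$ gets a letter of $\Gamma_{v_i}$ that differs from

- the letters of its already fixed neighbours, and
- the letters of the $k$ nearest already fixed positions on each side (all of them, if there are fewer).

At most $6k$ letters are excluded, so a choice exists.

This preserves (I3) and (I4). It preserves (I2) because $F\cup S$ spans $2k|S|$ more edges than $F$. For nonempty $S'$ disjoint from $F\cup S$, maximality of $S$ gives
$$e_{F\cup S}(S')=e_F(S\cup S')-e_F(S)<2k|S'|,$$
so (I1) is restored.

Call a string over $\Gamma$ a *completion* if it extends $\gamma$ and has different letters at the ends of each edge. Every completion agrees with all answers given.

By (I1) and peeling, there is always a completion with $T[i]\in\Gamma_{v_i}$ for all $i$. A correct algorithm must therefore answer "square-free", and it makes at least $|E|$ comparisons on this completion. When it stops, no completion can contain a square. From now on, $G$, $F$ and $\gamma$ refer to that moment.

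### 3.2 Every uncrowded candidate is blocked

Call a candidate $(x,p)$ *crowded* if the larger interval $[x-p,x+3p)$ contains more than $k$ fixed positions. If it is uncrowded, the fixed positions in that interval have distinct letters by (I4).

Call a pair of positions *blocked* if one of the following holds:

- **(a)** both positions are fixed;
- **(b)** neither is fixed, and they are joined by an edge;
- **(c)** one position $y$ is fixed, the other position $z$ is not, and $z$ has a fixed neighbour $w$ with $\gamma(w)=\gamma(y)$ (possibly $w=y$).

**Lemma 5.** Every uncrowded candidate has a blocked pair.

*Proof.* Suppose an uncrowded candidate has none. We construct a completion in which it is a square.

For each of its pairs with one fixed position $y$ and one unfixed position $z$, give $z$ the letter $\gamma(y)$ and call $z$ *forced*. There are at most $k$ forced positions, and their letters are distinct. Since (c) fails, none has the same letter as a fixed neighbour.

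Partition the remaining unfixed positions into *units*. A unit is either a pair of the candidate with no fixed position, or a single position outside the candidate. Since (b) fails, no edge lies inside a unit.

Any $r\ge1$ units cover a set $S$ of at most $2r$ positions, so $e_F(S)<4kr$. Hence one of these units meets fewer than $8k$ of the edges counted by $e_F(S)$. By peeling, we can order the units so that each has fewer than $8k$ edges to $F$ and to earlier units.

In this order, give each unit a single letter of $\Gamma$, avoiding the letters at the other ends of those edges and all letters of forced positions. Fewer than $9k<|\Gamma|$ letters are excluded. The result is a completion containing a square, a contradiction. ∎

### 3.3 Counting

Let $L=\min\{\lfloor k^2/4\rfloor,\lfloor n/2\rfloor\}$, and consider the candidates of period at most $L$.

A fixed position lies in $[x-p,x+3p)$ for at most $4p$ values of $x$. So at most $4p|F|/k$ candidates of period $p$ are crowded. The crowded candidates thus have total weight at most $4L|F|/k\le k|F|$.

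Next we count the blocked pairs that belong to uncrowded candidates.

- In a pair of type (a), the right position is among the next $k$ fixed positions after the left one. There are at most $k|F|$ such pairs.
- A pair of type (b) is an edge with no fixed end.
- Map a pair $\{y,z\}$ of type (c) to a witnessing edge $\{z,w\}$, which has exactly one fixed end. If the pair belongs to the uncrowded candidate $(x,p)$, then $[z-p,z+p]\subseteq[x-p,x+3p)$. Hence $y$ is the unique position nearest to $z$ among the fixed positions with letter $\gamma(w)$. The edge therefore determines the pair.

Let $E'$ be the set of edges with at least one unfixed end. Lemma 5, Fact 4 and (I2) give
$$W(n,L)\le k|F|+k|F|+|E'|\le|E|.$$
Since $L=\Omega(\min\{n,\sigma^2\})$, inequality (1) yields
$$D(n,\sigma)\ge n\ln\min\{n,\sigma^2\}-O(n).$$

## 4. The randomized lower bound

Let $g=\sigma-3$ and $B=\lfloor g/36\rfloor\ge2$. We define a random string $T$.

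Positions divisible by $B+1$ are *separators*, and the $j$-th separator holds $v_j$. The other positions form *blocks* of length $B$, except that the last block may be shorter. Independently for each block, fill it with a uniformly random sequence of distinct letters from an alphabet of size $g$ disjoint from $\{0,1,2\}$.

The string $T$ is always square-free. A square with no separator would lie within a block, whose letters are distinct. A square with a separator would give a square in $v$ after deleting the other letters.

In this section we consider only candidates inside blocks. By (1), those in a block of length $N$ have total weight at least $N\ln N-2N$. The blocks cover at least $n-n/(B+1)$ positions, and $N\ln(B/N)\le B\le n$ for the last block. The total weight $W$ therefore satisfies
$$W\ge n\ln B-4n=n\ln\sigma-O(n). \tag{2}$$

A comparison between non-separators is *internal* if they are in the same block, and *crossing* otherwise. Only the answers to crossing comparisons depend on the random choices in $T$.

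**Lemma 6.** Suppose a deterministic adaptive procedure makes only crossing comparisons, $Q$ of them in expectation. Call a position *exposed* if it takes part in a comparison answered "yes". The expected number of exposed positions is at most $12Q/g$.

*Proof.* For the analysis, *reveal* the letter of a position as soon as it has taken part in a positive comparison, or in at least $g/4$ comparisons. The *history* consists of the comparisons, answers and revealed letters so far.

Suppose the next comparison involves an unrevealed position $j$. Condition on the history and on all letters other than $T[j]$. The possible values of $T[j]$ are exactly those that differ from the other letters of its block and from the letters it has been compared with. Indeed, all these values produce the same history. They are equally likely, and there are at least $g-B-g/4\ge g/2$ of them. So the answer is "yes" with probability at most $2/g$.

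Positive answers therefore reveal at most $4Q/g$ positions in expectation. The expected number of positions taking part in at least $g/4$ comparisons is at most $8Q/g$. Every exposed position is revealed. ∎

For a candidate $c=(x,p)$, let $T^c$ be obtained from $T$ by overwriting $T[x+p..x+2p)$ with $T[x..x+p)$. It contains a square and has at most $\sigma$ letters. A deterministic algorithm *notices* $c$ if some comparison it makes on $T$ has a different answer on $T^c$.

**Lemma 7.** For every deterministic algorithm, the expected total weight of the noticed candidates is at most the expected number of comparisons made on $T$.

*Proof.* Let $Q_{\rm int}$ and $Q_{\rm cr}$ be the expected numbers of internal and crossing comparisons. A comparison involving a separator has the same answer on $T$ and $T^c$.

An internal comparison changes its answer only if it is a pair of $c$. By Fact 4, internal comparisons account for expected weight at most $Q_{\rm int}$.

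For crossing comparisons, fix $p\le B/2$. Define a procedure $\mathcal A_p$ that simulates the algorithm on $T$, supplying the answers to non-crossing comparisons itself. With each crossing comparison $\{i,j\}$, it also compares

- $\{i-p,j\}$, if $i-p$ is in the block of $i$, and
- $\{i,j-p\}$, if $j-p$ is in the block of $j$.

By Lemma 6, $\mathcal A_p$ exposes at most $36Q_{\rm cr}/g$ positions in expectation.

Suppose a crossing comparison $\{i,j\}$ made by the algorithm changes its answer on $T^c$, where $c$ has period $p$. One end, say $i$, lies in the right half of $c$, and $T[j]$ equals $T[i]$ or $T[i-p]$. So $c$ contains a position exposed by $\mathcal A_p$.

A position lies in at most $2p$ candidates of period $p$, which have total weight at most $2$. Summing over $p$, crossing comparisons account for expected weight at most
$$\frac B2\cdot2\cdot\frac{36Q_{\rm cr}}g\le Q_{\rm cr}.\qquad ∎$$

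Now take a randomized algorithm with error at most $\varepsilon$, and run it on $T$ and $T^c$ with the same coins. It answers "square-free" with probability at least $1-\varepsilon$ on $T$ and at most $\varepsilon$ on $T^c$. The two executions coincide unless $c$ is noticed. So every $c$ is noticed with probability at least $1-2\varepsilon$.

Apply Lemma 7 to each outcome of the coins and average. The expected number of comparisons on $T$ is at least $(1-2\varepsilon)W$, and hence the same holds for some fixed input. By (2),
$$R_\varepsilon(n,\sigma)\ge(1-2\varepsilon)\bigl(n\ln\sigma-O(n)\bigr).$$

## 5. The algorithms

We maintain the partition of positions generated by the positive answers so far, and skip any comparison within a class. At most $n-1$ comparisons are then ever answered "yes". Accordingly, the **cost** of a procedure is the number of "no" answers it receives. Comparing two fragments letter by letter, in either direction, until the first mismatch costs at most $1$.

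A position $y\in[1,n-p]$ is a *$p$-match* if $T[y]=T[y+p]$; other integers are not $p$-matches. A *$p$-segment* is a maximal interval of $p$-matches. It is *long* if it has at least $p$ positions.

It suffices to find all long segments. A run with smallest period $p$ is $T[s..e+p]$ for a long $p$-segment $[s,e]$. Conversely, let $[s,e]$ be a long $p$-segment. The periodicity lemma [FW65] says that a string of length at least $p+q$ with periods $p$ and $q$ has period $\gcd(p,q)$. Hence the smallest period of $T[s..e+p]$ divides $p$. An extension with that period would also have period $p$, so this fragment is a run. We obtain all runs by keeping the least $p$ for each interval $[s,e+p]$.

For a power of two $P\le n/2$, *resolving scale $P$* means finding all long $p$-segments for all $p\in[P,2P)$. An *$h$-cell* is an interval $(ah,(a+1)h]\subseteq[1,n]$ with $a$ an integer.

### 5.1 Extending matches

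The next lemma amortizes a standard observation: a match between two fragments with a common period ends where the period first breaks, unless it breaks in both at once.

**Lemma 8.** Let $2\le h\le P$ be powers of two, and let $I$ be an $h$-cell. Suppose we receive, one at a time, distinct values $p\in[P,2P)$ for which $I$ consists of $p$-matches. We can answer each with the $p$-segment containing $I$, at total cost at most $16P/h$.

*Proof.* Split $[P,2P)$ into $2P/h$ groups of $h/2$ consecutive values. We show that each group costs at most $8$.

Answer the first request $p_1$ in a group by direct extension in both directions, at cost at most $2$. If a second request $p_2$ arrives, then $T[I]$ has two occurrences at distance $d=|p_1-p_2|<h/2$, so it has period $d$. Compute the maximal intervals $[s,e]\supseteq I$ and $[s',e']\supseteq I+p_1$ on which $T$ has period $d$. This costs at most $4$.

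Consider any request $p\neq p_1$ in the group. The string $T$ has period $d$ on $I+p$, and this interval overlaps $I+p_1$ in more than $d$ positions. Hence $I+p\subseteq[s',e']$.

On the interval $[s,e]\cap[s'-p,e'-p]$, both $y\mapsto T[y]$ and $y\mapsto T[y+p]$ have period $d$, and they agree on $I$. This whole interval therefore consists of $p$-matches.

Suppose $e\ne e'-p$, and put $y=\min\{e,e'-p\}+1$. Either $y+p>n$, or exactly one of the equalities
$$T[y]=T[y-d],\qquad T[y+p]=T[y+p-d]$$
holds. Since $y-d$ is a $p$-match, $y$ is not.

So the right end of the segment is known without further comparisons unless $p=e'-e$. Symmetrically, the left end is known unless $p=s'-s$. We handle these two exceptions by direct extension, at cost at most $1$ each. ∎

### 5.2 Resolving a scale by scanning

**Lemma 9.** Scale $P$ can be resolved deterministically at cost at most
$$\sum_{p=P}^{2P-1}\frac np+O\bigl(nP^{-1/3}\bigr).$$

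*Proof.* For $P<64$, test every position for every $p\in[P,2P)$, at cost $O(n)$. Otherwise let $h$ be the largest power of two with $h\le P^{2/3}$. Then $h\le P/4$.

For each $p$ we scan with backward checks, in the manner of Boyer and Moore [BM77]. We keep a pointer $x$, initially $0$, such that $x$ is not a $p$-match and all long $p$-segments to its left have been reported.

While $y=x+p\le n-p$, test whether $y,y-1,\dots,y-2h+1$ are $p$-matches, stopping at the first failure.

- If the test fails at $j$, set $x:=j$.
- Otherwise the tested interval contains an $h$-cell. Use Lemma 8 for this cell to obtain the $p$-segment $[s,e]$ containing $y$. Report it if it is long, and set $x:=e+1$.

Only $p-1$ positions lie strictly between the old $x$ and $y$, so no long segment is skipped. When the loop ends, fewer than $p$ positions remain in $(x,n-p]$.

Each failed test costs $1$ and advances $x$ by more than $p-2h$. Since $2h\le p/2$, the failed tests for $p$ cost at most
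$$\frac n{p-2h}\le\frac np+\frac{4hn}{p^2}.$$
The last terms sum to at most $4hn/P$ over the scale. We use one instance of Lemma 8 per cell, shared by all $p$ of the scale. These cost at most $16nP/h^2$ in total. Both quantities are $O(nP^{-1/3})$. ∎

Summing over scales, for any power of two $M\le n$, all scales $P<M$ can be resolved at total cost at most
$$n\ln M+O(n). \tag{3}$$

### 5.3 Pattern matching with few negative answers

A *matching problem of size $m$* asks for all occurrences of a fragment $X[0..m)$ in a fragment $Y[0..N)$, where $m\le N\le3m$. A *shift* is a possible starting position $t\in[0,N-m]$. *Verifying* a shift directly costs at most $1$. Neither algorithm below uses the value of $\sigma$.

**Lemma 10.** There is a deterministic matching algorithm whose cost is $O\bigl(m(\sigma^2/m)^{1/5}\bigr)$ whenever $m\ge\sigma^2$.

*Proof.* First consider building the trie of $b$ strings by successive insertions. The *size* of a node is the number of previously inserted strings that reach it. At each node, compare the next letter with the labels of the children in order of nonincreasing size.

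Entering the child of rank $\rho\le\sigma$ costs $\rho-1$ and divides the size by at least $\rho$. So the ranks along one insertion have product at most $b$. By concavity of the logarithm, $\rho-1\le(\sigma-1)\log_\sigma\rho$ for $1\le\rho\le\sigma$. Finding no matching child costs at most $\sigma$ and happens at most once per insertion. An insertion therefore costs at most $\sigma(1+\log_\sigma b)$.

Let $r=\lceil\sqrt m\rceil$. Mark the positions $0,\dots,r-1$ of $X$ and the multiples of $r$ in $Y$, at most $4r$ positions in all. Build one trie of the suffixes of $X$ and $Y$ starting at marked positions. Build another of the reversed prefixes ending just before marked positions.

For each shift $t$, choose $i\in[0,r)$ such that $r$ divides $t+i$. Then $t$ is an occurrence exactly when $X[i..m)$ is a prefix of $Y[t+i..N)$ and $X[0..i)$ is a suffix of $Y[0..t+i)$. Both conditions can be read from the tries.

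With $z=m/\sigma^2\ge1$, the cost is
$$O\bigl(\sigma\sqrt m\,(1+\log_\sigma m)\bigr)=O\bigl(mz^{-1/2}(3+\log_2z)\bigr)=O(mz^{-1/5}).\qquad ∎$$

Randomness allows $\sigma^2$ to be replaced by $\sigma$. We start with a version that has a parameter.

**Lemma 11.** There is an absolute constant $c$ such that, for every power of two $K$ with $K^5\le m$, some zero-error matching algorithm $\mathrm{Match}(K)$ has expected cost at most $c\,(m/K+K^4\sigma)$.

*Proof.* For $K=1$, verify every shift. Now let $K\ge2$, and put $A_X=[0,m-K]$ and $A_Y=[0,N-K]$. Note that $|A_X|\ge m/2$, and that $A_X+t\subseteq A_Y$ for every shift $t$.

Choose an *anchor* $i\in A_X$ uniformly at random and let $Z=X[i..i+K)$. Find the smallest period $q$ of $Z$ by trying all values, at cost at most $K\le m/K$.

**Case 1: $q\le K/2$.** Define $q$-segments within $X$ and within $Y$ as for $T$. Find all $q$-segments of $Y$ of length at least $K/2$, by testing every $(K/2)$-th position and extending directly. This costs $O(m/K)$, and there are at most $6m/K$ such segments. Also find the $q$-segment $[s,e]$ of $X$ containing $i$. Its length is at least $K-q\ge K/2$.

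If $s>0$, then for every occurrence $t$, the position $s+t$ is the left end of one of the segments found in $Y$. If $e<m-q-1$, then $e+t$ is the right end of one. In either situation at most $6m/K$ shifts remain, and we verify them.

Otherwise $X$ has period $q$. For every occurrence $t$, the interval $[t,t+m-q)$ lies in a $q$-segment of $Y$ of length at least $m/2$. There are at most six such segments. Among the shifts whose intervals lie in one segment, the string $Y[t..t+m)$ depends only on $t\bmod q$. So $6q$ verifications suffice.

Case 1 thus always costs $O(m/K)$.

**Case 2: $q>K/2$.** For $j\in A_X$, let $\lambda_X(j)$ be the length of the longest common prefix of $Z$ and $X[j..j+K)$. Define $\lambda_Y$ on $A_Y$ likewise. The algorithm has three steps.

1. Sample each element of $A_X$ and each element of $A_Y$ independently with probability $1/K$. Compute $\lambda_X$ and $\lambda_Y$ on the respective samples.
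2. Discard each shift $t$ for which there is a $j$ such that $j$ is sampled in $A_X$, $j+t$ is sampled in $A_Y$, and $\lambda_X(j)\ne\lambda_Y(j+t)$.
3. Verify the remaining shifts.

No occurrence is discarded. Step 1 has expected cost at most $4m/K$, and step 2 makes no comparisons. It remains to count the surviving shifts.

*Classes of anchors.* For a nonempty word $u$ of length at most $K$, let $f(u)$ be the number of its occurrences in $Y$ that start in $A_Y$. Call $u$ *light* if $f(u)\le6m/K$, and *heavy* otherwise. There are at most $K/2$ heavy words of each length.

Let $A^*\subseteq A_X$ be the set of anchors that lead to Case 2. For $i\in A^*$, distinct occurrences of $Z$ start more than $K/2$ apart. Hence
$$f(Z)\le\lceil2|A_Y|/K\rceil\le 2(3m-K+1)/K+1\le6m/K,$$
and $Z$ is light. Let $u(i)$ be its shortest light prefix.

Deleting the last letter of $u(i)$ leaves the empty word or a heavy word of length less than $K$. So $u(i)$ takes at most $K^2\sigma$ values. Writing $S(i)=\{j\in A^*:u(j)=u(i)\}$, we get
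$$\sum_{i\in A^*}\frac1{|S(i)|}\le K^2\sigma. \tag{4}$$

*Surviving shifts.* Fix $i\in A^*$, and write $u=u(i)$ and $S=S(i)$. Call a shift $t$ *bad* if $u$ occurs in $Y$ at $j+t$ for at least half of the $j\in S$. There are at most $|S|f(u)$ pairs $(j,t)$ giving such an occurrence. Hence at most $2f(u)\le12m/K$ shifts are bad.

If $t$ is not bad, then at least $|S|/2$ elements $j\in S$ satisfy
$$\lambda_Y(j+t)<|u|\le\lambda_X(j).$$
For each of them, $j$ and $j+t$ are both sampled with probability $K^{-2}$, and these events are independent. So $t$ survives with probability at most
$$\exp\bigl(-|S|/(2K^2)\bigr)\le2K^2/|S|.$$

There are at most $3m$ shifts. Averaging over the anchor and using (4), step 3 contributes expected cost at most
$$\frac{12m}K+\frac1{|A_X|}\sum_{i\in A^*}3m\cdot\frac{2K^2}{|S(i)|}\ \le\ \frac{12m}K+12K^4\sigma.\qquad ∎$$

**Lemma 12.** There is a zero-error matching algorithm whose expected cost is $O\bigl(m(\sigma/m)^{1/5}\bigr)$ whenever $m\ge\sigma$.

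*Proof.* Let $K_0$ be the largest power of two with $K_0^5\le m$. Run $\mathrm{Match}(K)$ for $K=K_0,K_0/2,\dots,1$ with fresh coins, until one round finishes. Abort a round with $K>1$ as soon as its cost exceeds $8cm/K$.

Let $K_1$ be the largest power of two with $K_1^5\le m/\sigma$. The rounds with $K>K_1$ cost $O(m/K_1)$ in total.

A round with $K\le K_1$ has expected cost at most $2cm/K$ if run to completion. By Markov's inequality it is aborted with probability at most $1/4$. So round $K_1/2^j$ is reached with probability at most $4^{-j}$, and it costs $O(2^jm/K_1)$. The expected total is $O(m/K_1)$, as required. ∎

### 5.4 The comparison bounds of Theorem 3

Assume $n\ge8$. For the analysis, put $\tau=\sigma^2$ in the deterministic case and $\tau=\sigma$ in the randomized case.

**Resolving a scale by matching.** Let $P\ge4$ and $m=P/2$. Every long $p$-segment with $p\ge P$ contains an $m$-cell. For each $m$-cell $I=[a,a+m)$, find the occurrences of
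$$X=T[I]\quad\text{in}\quad Y=T[a+P\,..\,\min\{n,\,a+2P+m-2\}]$$
using Lemma 10 or Lemma 12. Here $|Y|<3m$, and there is nothing to do if $|Y|<m$.

The occurrences correspond to the values $p\in[P,2P)$ for which $I$ consists of $p$-matches. Lemma 8 extends all of them to segments at cost at most $32$ per cell. Keeping the long segments resolves the scale.

Let $C_P$ be the cost of this procedure when run to completion. There are at most $n/m$ cells, so
$$\mathbb E[C_P]=O\bigl(n(\tau/P)^{1/5}\bigr)\qquad\text{for }P\ge2\tau. \tag{5}$$

**The algorithm.**

1. Resolve the scales $P\ge4$ by matching, from largest to smallest. Abort this stage as soon as its total cost reaches $n$. If that happens during scale $P$, set $M=2P$. If it never happens, set $M=4$.
2. Resolve all scales below $M$ by scanning.

The output is always correct, and $\sigma$ is never used. There are fewer than $n$ positive answers, and stage 1 costs at most $n$. By (3), the total number of comparisons is at most $n\ln M+O(n)$.

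Clearly $M\le n$. Let $j\ge2$. If $M\ge2^j\tau$, then stage 1 was aborted at a scale $P\ge2^{j-1}\tau$. An execution of stage 1 with the same coins and no budget would then have
$$\sum_{P\ge2^{j-1}\tau}C_P\ge n.$$
By (5), this sum has expectation $O(n2^{-j/5})$. Markov's inequality gives $\Pr[M\ge2^j\tau]=O(2^{-j/5})$. Therefore
$$\mathbb E\bigl[\log_2(M/\tau)\bigr]\le2+\sum_{j\ge2}\Pr[M\ge2^j\tau]=O(1).$$

On every input, the expected number of comparisons is thus at most $n\ln\min\{n,\tau\}+O(n)$. In the deterministic case nothing is random, so this is a worst-case bound.

### 5.5 The running time in Theorem 3

The algorithms access $T$ only by comparing two fragments up to their first mismatch. We implement this with a simple multilevel union–find structure, in the spirit of [GKRW16].

For each $\ell\le\log_2n$, keep a partition of the fragments of length $2^\ell$ into classes known to be equal. To compare two such fragments, return at once if they share a class. Otherwise ask the comparison if $\ell=0$, or recurse on the halves in the required order, stopping at the first mismatch. If the fragments are equal, merge their classes. A fragment of arbitrary length is split into $O(\log n)$ such pieces.

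A fragment comparison still receives at most one negative answer. Each call that recurses either merges two classes or lies on the single recursion path to the mismatch. There are $O(n\log n)$ merges, and they take $O(n\log^2n)$ time in total if we relabel the smaller class. Hence $Q$ fragment comparisons take $O(Q\log n+n\log^2n)$ time.

The remaining work is as follows.

- Scanning uses $O(n)$ fragment comparisons and other operations per scale. So do the calls to Lemma 8 in Section 5.4.
- With compacted tries, Lemma 10 uses $O(r^2)=O(m)$ fragment comparisons and $O(m\log m)$ other operations.
- Each of the $O(\log m)$ rounds of Lemma 12 uses $O(m)$ fragment comparisons and $O(m\log m)$ other operations. Only the discarding step needs explanation. A shift $t$ is discarded exactly when $\sum_j(\lambda_X(j)-\lambda_Y(j+t))^2>0$, where the sum is over the $j$ with both positions sampled. Expanding the square gives all these sums by three convolutions, as in wildcard matching [CC07].

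There are $O(\log n)$ scales, each producing $O(n)$ segments, and duplicates are removed by sorting. The total time is $O(n\log^3n)$. This completes the proof of Theorem 3. ∎

### 5.6 Proofs of Theorems 1 and 2

The lower bounds were proved in Sections 3 and 4. A string is square-free exactly when it has no run, so Theorem 3 gives the upper bounds on $D$ and $R_0$.

For error $\varepsilon$, answer by a fair coin with probability $2\varepsilon$, and otherwise run the zero-error algorithm. This errs with probability $\varepsilon$ and makes at most $(1-2\varepsilon)(n\ln\sigma+O(n))$ comparisons in expectation. ∎
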